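\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\RG}{\mathrm G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title{On the quantum Fourier transform for $\RG_2$ over finite fields}
\author{Claude}
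\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we construct quantum circuits of size polynomial in $\log q$ for the Fourier transform on the exceptional group $\RG_2(\F_q)$, for every prime power $q$. The circuits are accurate on all inputs. They store a representation of degree $d$ in a register of dimension at most $(1+\delta)d$, at a cost polynomial in $1/\delta$. As consequences, weak Fourier sampling and all irreducible representations of $\RG_2(\F_q)$, including the cuspidal ones, have circuits of polynomial size.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of quantum algorithms, the Fourier transform on a finite group is the basic tool for making use of symmetry. On abelian groups it underlies the algorithms for factoring and discrete logarithms (\cite{Sh}), and on non-abelian groups it is the first step of the standard approach to hidden subgroup problems (\cite{CvD}). Efficient circuits have long been known for the symmetric groups and for many groups close to abelian ones, but very little is known for finite groups of Lie type. The goal of this paper is to treat the exceptional groups of type $\RG_2$ in all characteristics. We begin with the problem and its history.

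Let $G$ be a finite group. For an irreducible unitary representation $(\pi,H_\pi)$ of degree $d_\pi$ and for $f\in\C[G]$, put
$$\widehat f(\pi)=\sqrt{d_\pi/|G|}\,\sum_{g\in G}f(g)\pi(g).$$
After a choice of orthonormal bases, each matrix $\widehat f(\pi)$ is a vector in $\C^{d_\pi}\otimes\C^{d_\pi}$. The \emph{quantum Fourier transform} is the unitary map $f\mapsto\sum_\pi\ket\pi\otimes\widehat f(\pi)$. Measuring only the label $\pi$ is called \emph{weak Fourier sampling}.

\begin{prob}\label{prob}
Fix a Lie type. Can the Fourier transform on the group of this type over $\F_q$ be computed by quantum circuits of size polynomial in $\log q$?
\end{prob}

Circuits of size $\poly(\log|G|)$ were given by Kitaev (\cite{Kit}) for abelian groups, by H{\o}yer (\cite{Ho}) and by P\"uschel, R\"otteler and Beth (\cite{PRB}) for certain solvable groups, and by Beals (\cite{Be}) for symmetric groups. In \cite{MRR}, Moore, Rockmore and Russell gave a general construction along a chain of subgroups. Its size is polynomial in the largest index in the chain, so for groups of Lie type it is a power of $q$. Childs and van Dam (\cite{CvD}) list the classical groups among the important open cases. The lack of a circuit was felt already in rank one, in the work of Denney, Moore and Russell on hidden subgroups (\cite{DMR}) and of Ben-Aroya, Schwartz and Ta-Shma on quantum expanders (\cite{BST}).

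Recently, Bruinsma, Posta, Stokvis, Grinko and Ozols (\cite{BPSGO}) solved Problem \ref{prob} for $\GL_2(\F_q)$ using Mackey theory. Schmidhuber and Harrow (\cite{SH}) solved the analogous problem for every compact Lie group. To our knowledge, for exceptional groups over finite fields no bound better than a power of $q$ has been known, even for weak Fourier sampling. Our main result is the following.

\begin{thm}\label{main}
Let $q$ be a prime power, $G=\RG_2(\F_q)$, $0<\delta\le1$ and $0<\varepsilon<1/2$. Put $n_\pi=\lfloor(1+\delta)d_\pi\rfloor$. There are isometries $J_\pi:H_\pi\to\C^{n_\pi}$ such that the isometry
$$\CF:\ f\longmapsto\sum_\pi\ket\pi\otimes J_\pi\widehat f(\pi)J_\pi^*$$
is implemented, within $\varepsilon$ in operator norm, by a circuit of $\poly(\log q,1/\delta,\log(1/\varepsilon))$ one- and two-qubit gates.
\end{thm}

For $\delta=1$, this is the Fourier transform with at most one spare qubit in each of the two index registers.

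\begin{cor}\label{cor}
Let $G=\RG_2(\F_q)$.
\begin{enumerate}
\item Weak Fourier sampling on $G$ can be performed coherently, within $\varepsilon$, with $\poly(\log q,\log(1/\varepsilon))$ gates.
\item For $\delta=1$, the same bound holds for the map $\ket\pi\ket g\otimes J_\pi v\mapsto\ket\pi\ket g\otimes J_\pi\pi(g)v$.
\item For suitable orthonormal bases, $\CF$ equals the usual quantum Fourier transform on a subspace of $\C[G]$ of dimension at least $(1-2\delta)|G|$.
\end{enumerate}
\end{cor}

We do not know whether one can take $\delta=0$ and remain accurate on all inputs. We bound only the size of the circuits, which contain some constants depending on $q$. The other exceptional types remain open.

To prove Theorem \ref{main}, we show that an arbitrary vector of $H_\pi$ can be moved efficiently into one distinguished line, while a constant proportion of its content is transferred to a register of dimension $O(d_\pi)$ (Theorem \ref{thm: reset}). We call such an operation a \emph{reset}. Applying resets on both sides of $\C[G]$ extracts the two matrix indices. Undoing them on a maximally entangled state then produces the character of $\pi$, and the character table turns the character into a label (Proposition \ref{prop: character transform}). Resets to a highest weight vector are used for compact groups in \cite{SH}, where they come from a convergent iteration. That iteration has no counterpart over $\F_q$, and a cuspidal representation has no highest weight vector.

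For generic $\pi$, our distinguished line is that of the Whittaker vectors. The degree of $\pi$ is about $q^6$. Measuring characters of unipotent subgroups extracts five of the six parameters, and leaves a space of dimension about $q$ attached to a binary cubic form. The stabilizer of the form is finite, so this procedure goes no further. We pass instead to the Fourier--Jacobi subgroup, where an operator coming from $\SL_2$ makes two roots of the cubic form coincide (Proposition \ref{prop: collision}). A root exchange in the sense of \cite{GRS} then leads to the Whittaker line. The link between the Fourier--Jacobi and Whittaker models used here is the one in Ginzburg's zeta integral \cite{Gi}, whose form over finite fields of odd characteristic is due to Liu and Zhang \cite{LZ}. For non-generic $\pi$ we need some multiplicity one statements. In large characteristic these belong to the theory of Kawanaka \cite{Ka} and Lusztig \cite{Lu}, and we give direct proofs which work in all characteristics.

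The paper is organized as follows. In \S\ref{sec: setup}, we fix notation and state the reset theorem. In \S\ref{sec: Heisenberg}, we study Fourier coefficients along the Heisenberg subgroup. The reset theorem is proved in \S\ref{sec: generic} (for generic representations) and \S\ref{sec: nongeneric} (for the others). We construct the character transform in \S\ref{sec: character}, and prove Theorem \ref{main} in \S\ref{sec: main}. In Appendix \ref{app}, we prepare uniform superpositions over conjugacy classes.

\section{The group $\RG_2$ and a reset theorem}\label{sec: setup}

\subsection{Notation and conventions}
Let $k=\F_q$ have characteristic $p$, let $\psi(x)=\exp(2\pi i\,\mathrm{Tr}_{k/\F_p}(x)/p)$, and let $G=\RG_2(k)\subset\GL_7(k)$. The word ``bounded'' and the symbols $O$, $\ll$, $\asymp$ refer to absolute constants. Every unitary operator on $\C[G]$ has a circuit of size $\poly(q)$, so we assume throughout that $q$ is sufficiently large.

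The group elements form an orthonormal basis of the algebra $\C[G]$. The \emph{idempotent} of a linear character $\eta$ of a subgroup $K$ is $e_\eta=|K|^{-1}\sum_{u\in K}\overline{\eta(u)}u$. For a representation $\rho$ and an idempotent $e$, we write $e\rho$ for the image of $\rho(e)$.

\subsection{Efficient operators}
A linear map $A$, depending on $q$, is \emph{efficient} if there is a constant $C$ such that for every $\varepsilon$ some circuit of size $\poly(\log q,\log(1/\varepsilon))$ has a block within $\varepsilon$ of $A/C$. The block is the one in which all ancillas start and end in $\ket0$. An element of a group algebra is efficient if left multiplication by it is. We use the following standard facts; see \cite{GSLW} for (E1), (E2), (E4) and \cite{CvD} for (E3).
\begin{itemize}
\item[(E1)] Adjoints, complex conjugates, and bounded sums and products of efficient maps are efficient. If $\sum_x\ket x\langle x|\otimes A_x$ and the uniform superposition of the $\ket x$ are efficient, so is the average of the $A_x$.
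\item[(E2)] A matrix is \emph{sparse} if its entries are bounded, each row and column has boundedly many nonzero entries, and their positions and values are computable in quantum polynomial time. Sparse matrices are efficient.
\item[(E3)] Fourier transforms on finite abelian groups are efficient. Discrete logarithms and roots of polynomials over finite fields are computable in quantum polynomial time.
\item[(E4)] If all nonzero singular values of a block $A$ of a circuit are at least $\gamma$, then the partial isometry in the polar decomposition of $A$ is implemented within $\varepsilon$ by $O(\gamma^{-1}\log(1/\varepsilon))$ uses of the circuit and its inverse.
\end{itemize}
Uniform superpositions over $G$ and $\SL_2(k)$ are prepared in Bruhat coordinates. Let $K$ be a product of root subgroups, and let $\eta$ run over the characters of a quotient $k^i$ of $K$ given by root coordinates. Then $f\mapsto\sum_\eta e_\eta f\otimes\ket\eta$ is efficient: multiply $f$ by a uniform superposition of elements of $K$, and apply the Fourier transform to their coordinates. We call this \emph{measuring the character of $K$}. All measurements below are coherent in this sense.

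\subsection{The group $\RG_2$ and its parabolic subgroups}
Let $\alpha$ and $\beta$ be the short and the long simple root. We write $U_\gamma=\{x_\gamma(t):t\in k\}$ for the root subgroups, $B$ for the standard Borel subgroup, and $U$ for its unipotent radical. Put
$$Z=U_{3\alpha+2\beta},\qquad Z'=U_{3\alpha+\beta}Z.$$
We use the commutator relations of \cite{St}. In particular, up to signs,
\begin{equation}\label{eq: commutators}
\begin{aligned}
{}[x_\alpha(s),x_\beta(t)]&\equiv x_{\alpha+\beta}(st)\,x_{2\alpha+\beta}(s^2t)\,x_{3\alpha+\beta}(s^3t)\pmod Z,\\
[x_\alpha(s),x_{\alpha+\beta}(t)]&\equiv x_{2\alpha+\beta}(2st)\pmod{Z'}.
\end{aligned}
\end{equation}

Let $P=LN$ be the Heisenberg parabolic subgroup. Thus $L\cong\GL_2(k)$ contains $U_{\pm\alpha}$, and $N=U_\beta U_{\alpha+\beta}U_{2\alpha+\beta}Z'$. For $c=(c_0,c_1,c_2,c_3)\in k^4$, let $\psi_c$ be the character of $N/Z$ with $\psi_c(x_{i\alpha+\beta}(t))=\psi(c_it)$, and let $e_c$ be its idempotent. With suitable signs, $L$ acts on the $c$ as $\GL_2(k)$ acts on the binary cubic forms
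$$c_0X^3+c_1X^2Y+c_2XY^2+c_3Y^3,$$
twisted by $\det^{-1}$ (see \cite{GGS}). There are five nonzero orbits. The orbits $\CO_{\rm tr}$ and $\CO_{\rm db}$ consist of the forms with a triple and with a double root. For $j=0,1,3$, the orbit $\CO_j$ consists of the separable forms with $j$ roots in $\mathbb P^1(k)$.

Let $P'$ be the other standard maximal parabolic subgroup. Its unipotent radical is $V=U_\alpha U_{\alpha+\beta}U_{2\alpha+\beta}Z'$. We identify $S=\pair{U_\beta,U_{-\beta}}$ with $\SL_2(k)$, and write
$$x_\beta(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad h(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The group $S\ltimes V$ is the Fourier--Jacobi subgroup. Note that $S$ centralizes $U_{2\alpha+\beta}$ and acts on $Z'\cong k^2$ by the standard representation.

\subsection{The characters of $\RG_2(k)$}\label{subsec: tables}
An irreducible representation is \emph{generic} if it contains a character of $U$ which is nontrivial on both $U_\alpha$ and $U_\beta$. All such characters are conjugate, and each occurs at most once. A class function is \emph{uniform} if it is a linear combination of the Deligne--Lusztig characters $R_T^\theta$. We refer to \cite{Ca} for this theory.

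The character table of $G$ is given in \cite{CR} for $p>3$, in \cite{En} for $p=3$, and in \cite{EY} for $p=2$. We need the following features of it.
\begin{itemize}
\item[(T1)] The conjugacy classes and the irreducible characters fall into boundedly many families. A member of a family is specified by at most two integers, and we use these data as labels. Each class has a representative $tu$, where $u$ comes from a bounded list, and $t$ is given by its exponents in one of boundedly many tori.
\item[(T2)] The matrix of inner products $\pair{\chi,R_T^\theta}$ is sparse.
\item[(T3)] All irreducible characters are uniform, except for eight unipotent ones. Each of these differs from its uniform projection on only boundedly many classes.
\item[(T4)] The generic characters form a union of families and have degree $\asymp q^6$. The other nontrivial irreducible characters are:
\begin{itemize}
\item[(a)] one of degree $q^3\pm1$, if $p\ne3$;
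\item[(b)] one of degree $q^4+q^2+1$, if $p\ne2$;
\item[(c)] four cuspidal unipotent characters, of degrees $\nu_3,\nu_1,\nu_0,\nu_0$ in the notation of \eqref{eq: nu} below;
\item[(d)] the four nontrivial constituents of $\Ind_P^G1$ and $\Ind_{P'}^G1$, of degree $\asymp q^5$;
\item[(e)] uniform characters of degree $q^5+O(q^4)$.
\end{itemize}
\end{itemize}

\subsection{Resets}
A \emph{reset} consists of a self-adjoint idempotent $e\in\C[G]$, a set $X=\{0,1\}^m$, and elements $a_x\in e\C[G]$ for $x\in X$, such that
$$f\longmapsto\sum_{x\in X}a_xf\otimes\ket x$$
is efficient. We say that the reset is \emph{tight} for $\pi$ if
\begin{equation}\label{eq: tight}
\rk\pi(e)=1\qquad\text{and}\qquad s_\pi:=\sum_{x\in X}\|\pi(a_x)\|_{\HS}^2\gg\max(d_\pi,|X|).
\end{equation}

\begin{thm}\label{thm: reset}
There is a bounded list of resets such that every nontrivial irreducible representation $\pi$ of $G$ has a tight reset in the list. Such a reset can be selected in polynomial time from the label of $\pi$.
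\end{thm}

\section{Fourier coefficients along the Heisenberg subgroup}\label{sec: Heisenberg}

\subsection{A resolution of the identity}
Let $\mathcal Y=\{x_{-\beta}(t):t\in k\}\cup\{w\}$. The groups $y^{-1}Zy$, $y\in\mathcal Y$, are the $q+1$ lines of $Z'$. A nontrivial character of $Z'$ is trivial on exactly one of them. Hence
\begin{equation}\label{eq: resolution}
1=\sum_{c:\,c_3=0}e_c+\sum_{y\in\mathcal Y}\ \sum_{c:\,c_3\ne0}y^{-1}e_cy
\end{equation}
is a sum of orthogonal idempotents. If the forms in an orbit $\CO$ have $j$ distinct rational roots, then a proportion $j/(q+1)$ of them have $c_3=0$. So the number of terms of \eqref{eq: resolution} with $c\in\CO$ is $\nu(\CO)=|\CO|((q+1)^2-jq)/(q+1)$. Counting forms by their roots gives
\begin{equation}\label{eq: nu}
\begin{gathered}
\nu_{\rm tr}=q^3-1,\qquad \nu_{\rm db}=q(q-1)(q^2+1),\qquad \nu_0=\tfrac13q(q-1)^2(q+1)^2,\\
\nu_1=\tfrac12q(q-1)^2(q^2+q+1),\qquad \nu_3=\tfrac16q(q-1)^2(q^2-q+1).
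\end{gathered}
\end{equation}
Write $m_{\rm tr},m_{\rm db},m_0,m_1,m_3$ for the rank of $\pi(e_c)$, with $c$ in the corresponding orbit. Taking traces in \eqref{eq: resolution}, we get
\begin{equation}\label{eq: degree}
d_\pi=\dim\pi^N+m_{\rm tr}\nu_{\rm tr}+m_{\rm db}\nu_{\rm db}+m_0\nu_0+m_1\nu_1+m_3\nu_3.
\end{equation}

\begin{lem}\label{lem: basic reset}
Let $c$ lie in a nonzero orbit $\CO$. There is a reset with $e=e_c$ and $|X|\asymp\nu(\CO)$, in which $\nu(\CO)$ of the $a_x$ have the form $e_cg_x$ with $g_x\in G$, and the others are zero. It is tight for $\pi$ if $\rk\pi(e_c)=1$ and $d_\pi\ll\nu(\CO)$.
\end{lem}

\begin{proof}
Measure the character of $Z'$. It determines an element $y\in\mathcal Y$, where we take $y=1$ for the trivial character. Multiply by $y$, and measure the character $\psi_{c'}$ of $N$. The first outcome is a function of $(y,c')$, so we can erase it. Keep only the terms with $c'\in\CO$. By matching the roots of $c'$ and $c$ in $\F_{q^6}$ and adjusting a scalar, compute $l\in L$ with $le_{c'}l^{-1}=e_c$, and multiply by $l$. The coefficient of $\ket{y,c'}$ is now $e_cly$, and the pairs which occur are those of \eqref{eq: resolution} with $c'\in\CO$.

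We encode $c'$ by its coefficients if it is separable, and by its roots and a scalar otherwise. This gives $|X|\ll q|\CO|\asymp\nu(\CO)$. Finally, $s_\pi=\nu(\CO)\rk\pi(e_c)$.
\end{proof}

\subsection{Root exchange}

\begin{lem}\label{lem: exchange}
Let $(f_u)_{u\in k}$ be idempotents of distinct characters of a subgroup, such that $u$ can be measured efficiently. Suppose that $x_\gamma(z)f_0x_\gamma(z)^{-1}=f_{u(z)}$, where $z\mapsto u(z)$ is an additive map with kernel of order at most $2$. Then $q^{-1/2}\sum_zx_\gamma(z)f_0$ is efficient. If the kernel is trivial, then in any unitary representation $\rho$ this element maps $f_0\rho$ isometrically onto the $U_\gamma$-fixed vectors of $\bigoplus_uf_u\rho$.
\end{lem}

\begin{proof}
Apply $f_0$, prepare $q^{-1/2}\sum_z\ket z$, multiply by $x_\gamma(z)$, and measure $u$. The outcome is $u(z)$. Apply the sparse matrix $\ket{z,u(z)}\mapsto\ket{u(z)}$ and undo the measurement. The last assertion holds because $U_\gamma$ permutes the orthogonal spaces $f_u\rho$ simply transitively.
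\end{proof}

Let $c^*=(0,0,1,0)\in\CO_{\rm db}$. Conjugation by $x_{-\alpha}(z)$ takes $e_{c^*}$ to $e_{(0,0,1,\pm z)}$. By Lemma \ref{lem: exchange}, the element
$$E=q^{-1/2}\sum_{z\in k}x_{-\alpha}(z)e_{c^*}$$
is efficient. It commutes with all $h(t)$.

Let $U'$ be the conjugate of $U$ with simple roots $2\alpha+\beta$ and $-3\alpha-\beta$. Its other roots are $-\alpha$, $\alpha+\beta$, $3\alpha+2\beta$ and $\beta$. For $y\in k$, let $e'_y$ be the idempotent of the character of $U'$ given by
$$x_{2\alpha+\beta}(t)\mapsto\psi(t),\qquad x_{-3\alpha-\beta}(t)\mapsto\psi(yt).$$
The space $\bigoplus_ye'_y\rho$ is exactly the space of $U_{-\alpha}$-fixed vectors in $\bigoplus_ze_{(0,0,1,z)}\rho$. Thus we have a unitary isomorphism
\begin{equation}\label{eq: exchange}
E:\ e_{c^*}\rho\ \xrightarrow{\ \sim\ }\ \bigoplus_{y\in k}e'_y\rho.
\end{equation}
For $y\ne0$, the rank of $\pi(e'_y)$ is $1$ if $\pi$ is generic, and $0$ otherwise. Since $\pair{-3\alpha-\beta,\beta^\vee}=1$, the elements $h(t)$ permute the $e'_y$ with $y\ne0$ simply transitively.

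\begin{lem}\label{lem: degenerate}
If $\pi$ is irreducible and not generic, then $\dim\pi^N\ll q$, $m_{\rm tr}\ll1$ and $m_{\rm db}\ll1$. If $\pi$ is also cuspidal, these three numbers vanish.
\end{lem}

\begin{proof}
By Harish-Chandra theory, the Jacquet modules of $\pi$ along maximal parabolic subgroups have bounded length. They vanish if $\pi$ is cuspidal. An irreducible representation of $\GL_2(k)$ has degree at most $q+1$ and at most one Whittaker vector up to scalars. So it is enough to identify $m_{\rm db}$ and $m_{\rm tr}$ with dimensions of Whittaker spaces of such Jacquet modules.

By \eqref{eq: exchange}, $m_{\rm db}=\rk\pi(e'_0)$, which is of this form. The character $\psi_{(1,0,0,0)}$ has $q$ extensions to $U$, and only the one trivial on $U_\alpha$ can occur in $\pi$. So $m_{\rm tr}$ is of this form as well.
\end{proof}

\section{Proof of Theorem \ref{thm: reset} for generic representations}\label{sec: generic}

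The main step is to pass from a separable cubic form to the form $c^*$.

\begin{prop}\label{prop: collision}
There are a separable form $c$ and an efficient element $r\in e_{c^*}\C[G]e_c$ with the following property. Let $\rho$ be a unitary representation of $G$, and let $v\in e_{c^*}\rho$ satisfy $h(t)v=\mu(t)v$ for a character $\mu$ of $k^\times$ with $\mu^2\ne1$. Then $\|r^*v\|=\|v\|$.
\end{prop}

\subsection{Proof of Proposition \ref{prop: collision} when $p$ is odd}
For $i=0,1$, put $p_i=q^{-1}\sum_t\psi(-it)x_\beta(t)$.

\begin{lem}\label{lem: SL2}
The element $r_0=\sqrt q\,p_0wp_1$ of $\C[S]$ is efficient.
\end{lem}

\begin{proof}
The space $p_0\C[S]$ consists of the functions of the bottom row. For $f\in p_1\C[S]$, the value of $r_0f$ at the bottom row $(a,b)$ is
$$q^{-1/2}\sum_{c,d:\ ad-bc=1}f\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$
Let $A$ be the operator obtained by keeping only the terms with $ac\ne0$. Conjugating $A$ by a right translation replaces this condition on a matrix $g$ by the same condition on $gs$, with $s\in S$. For fixed $g$, it holds for a proportion $(q-1)/(q+1)$ of all $s$. So the average of these conjugates is $\frac{q-1}{q+1}r_0$, and by (E1) it suffices to treat $A$.

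On the matrices with $c\ne0$, we have $f=\psi(-a/c)F(1/c,d/c)$ for a function $F$ on $k^\times\times k$. Extend $F$ by zero to $k^2$, and write $F(z,s)=q^{-1}\sum_{\eta,\xi}\widehat F(\eta,\xi)\psi(\eta z+\xi s)$. For $a\ne0$, the substitution $z=1/c$ gives
$$Af(a,b)=q^{-1/2}\sum_{z}\psi(-az)F\Bigl(z,\frac{z+b}{a}\Bigr)=q^{-1/2}\sum_\xi\widehat F\Bigl(a-\frac\xi a,\ \xi\Bigr)\psi\Bigl(\frac{\xi b}{a}\Bigr).$$
The map $(a,\xi)\mapsto(a-\xi/a,\xi)$ is at most two-to-one, so pullback along it is sparse. The passages from $f$ to $\sqrt q\,F$, and from $\sqrt q\,Af(a,b)$ to a function on $S$, are given by Fourier transforms along $U_\beta$. Thus $A$ is a bounded product of abelian Fourier transforms and sparse matrices.
\end{proof}

By \eqref{eq: commutators}, $V/Z'$ is a Heisenberg group of order $q^3$ with center $U_{2\alpha+\beta}$. Let $\omega$ be the Weil representation of $S\ltimes V/Z'$ with central character $\psi$, realized on functions on $k$; see \cite{Ge}, and \cite[\S2.3]{LZ} for the formulas in $\RG_2$. In this model $U_\alpha$ acts by translations. The delta function $\phi_0$ at $0$ spans the $U_{\alpha+\beta}$-fixed vectors. It is fixed by $U_\beta$, and $h(t)$ multiplies it by the quadratic character of $t$. The elements $x_\beta(t)$, $h(t)$ and $w$ act by a diagonal matrix, a signed permutation and a Fourier transform, respectively. Hence $\omega(s)$, controlled on $s\in S$, is efficient.

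Let $\rho'=\bigoplus_{u\in k}e_{(u,0,1,0)}\rho$. By the Stone--von Neumann theorem,
$$\iota:\ \omega(x_\alpha(t))\phi_0\otimes v\longmapsto x_\alpha(t)v$$
is a unitary $V$-isomorphism from $\omega\otimes\rho'$ onto the $\omega$-isotypic part of $\rho|_V$. By Schur's lemma, $\iota^{-1}s\iota=\omega(s)\otimes\sigma(s)$ for a unitary representation $\sigma$ of $S$ on $\rho'$. Here $\sigma(x_\beta(t))=x_\beta(t)$, and $\sigma(h(t))$ is $h(t)$ times the quadratic character of $t$. The construction commutes with all $G$-maps. So $\sigma(r_0)$, extended by zero, is the action of an element $r\in\C[G]$ which does not depend on $\rho$. We have $r\in e_{c^*}\C[G]e_c$ with $c=(1,0,1,0)$, and this form is separable.

Take $\rho=\C[G]$. Then $\iota$ is efficient, since $t$ can be erased by measuring the character of $U_{\alpha+\beta}$. Hence $\sigma(s)$, controlled on $s$, is efficient. The efficient isometry $v\mapsto|S|^{-1/2}\sum_s\ket s\otimes\sigma(s^{-1})v$ intertwines $\sigma$ with left multiplication on $\C[S]$. So $r$ is efficient by Lemma \ref{lem: SL2}.

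Finally, for $v$ as in the proposition,
$$\|r^*v\|^2=q\|\sigma(p_1w^{-1})v\|^2=\sum_{t\in k}\psi(-t)\pair{\sigma(wx_\beta(t)w^{-1})v,v}.$$
By the Bruhat decomposition, each term with $t\ne0$ is a multiple of $\pair{\sigma(w)v,v}$. This vanishes, because $\mu^2\ne1$ implies that $v$ and $\sigma(w)v$ have different characters under $\sigma(h(\cdot))$. Thus $\|r^*v\|=\|v\|$. \qed

\subsection{Proof of Proposition \ref{prop: collision} when $p=2$}
Now $V/Z'$ is abelian. For $u,u'\in k$, let $f_{u,u'}$ be the idempotent of its character
$$x_\alpha(t_1)x_{\alpha+\beta}(t_2)x_{2\alpha+\beta}(t_3)\longmapsto\psi(ut_1+u't_2+t_3).$$
Since $\psi(zt^2)=\psi(\sqrt z\,t)$, the first relation in \eqref{eq: commutators} and its conjugate by $w$ give
$$x_\beta(z)f_{u,u'}x_\beta(z)^{-1}=f_{u+u'z+\sqrt z,\,u'},\qquad x_{-\beta}(1)f_{0,0}x_{-\beta}(1)^{-1}=f_{0,1}.$$
For $i=0,1$, put $E_i=q^{-1/2}\sum_zx_\beta(z)f_{0,i}$. Both elements are efficient by Lemma \ref{lem: exchange}. Moreover, $E_0$ maps $f_{0,0}\rho$ isometrically onto $e_{c^*}\rho$ and commutes with all $h(t)$. We have $E_1\in e_c\C[G]$ for the separable form $c=(0,1,1,0)$. The kernel of $z\mapsto z+\sqrt z$ is $\{0,1\}$, so $E_1^*E_1=(1+x_\beta(1))f_{0,1}$.

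Put $r=E_0\,x_{-\beta}(1)\,E_1^*$. For $v$ as in the proposition, let $v_0=E_0^*v$. Since $x_{-\beta}(1)x_\beta(1)x_{-\beta}(1)=w$, we get
$$\|r^*v\|^2=\|v_0\|^2+\pair{wv_0,v_0}.$$
The last term vanishes because $\mu^2\ne1$, and $\|v_0\|=\|v\|$. \qed

\subsection{The Whittaker reset}
Let $c$ and $r$ be as in Proposition \ref{prop: collision}. Let $(a_x)_{x\in X}$ be the reset of Lemma \ref{lem: basic reset} for $c$, whose orbit $\CO$ has $\nu(\CO)\asymp q^5$. For $y\in k^\times$, let $h_y$ be the element $h(t)$ with $h_ye'_yh_y^{-1}=e'_1$. Put
$$a_{x,y}=h_y\,e'_y\,E\,r\,a_x\ \in\ e'_1\C[G].$$
These elements form a reset: apply the reset $(a_x)$, multiply by $Er$, measure the character of $U'$ to obtain $y$, and multiply by $h_y$. After padding with zeros, its index set has size $\asymp q^6$.

Let $\pi$ be generic. Then $\rk\pi(e'_1)=1$. The space $\bigoplus_{y\ne0}e'_y\pi$ is the regular representation of $\{h(t)\}$, so it has an orthonormal basis of eigenvectors $v_\mu$, one for each character $\mu$ of $k^\times$. By \eqref{eq: exchange}, $E^*v_\mu$ is a unit vector of $e_{c^*}\pi$ with the same character. Proposition \ref{prop: collision} now gives
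$$s_\pi=\nu(\CO)\sum_{y\ne0}\|\pi(e'_yEr)\|_{\HS}^2=\nu(\CO)\sum_\mu\|r^*E^*v_\mu\|^2\ge\nu(\CO)(q-3)\gg q^6.$$
Thus this one reset is tight for all generic $\pi$.

\section{Proof of Theorem \ref{thm: reset} for non-generic representations}\label{sec: nongeneric}

We go through the list in (T4). Cases (a)--(d) contain at most ten representations, and the resets chosen for them are built into the circuit. One reset will serve for all of case (e).

\subsection{Cases (a), (b) and (c)}
We use \eqref{eq: degree} and Lemma \ref{lem: degenerate}. In case (a), $d_\pi$ is smaller than $\nu_{\rm db},\nu_0,\nu_1,\nu_3$. So $m_{\rm tr}\nu_{\rm tr}=q^3+O(q)$, and $m_{\rm tr}=1$. In case (b), we get in the same way $m_{\rm db}\nu_{\rm db}=q^4+O(q^3)$, so $m_{\rm db}=1$.

In case (c), we have $d_\pi=m_0\nu_0+m_1\nu_1+m_3\nu_3$ and $d_\pi\in\{\nu_0,\nu_1,\nu_3\}$. Comparing leading terms gives $m_0\le1$ and $m_1\le1$. If both vanish, then $\nu_3$ divides $d_\pi$. For large $q$ neither $\nu_0/\nu_3$ nor $\nu_1/\nu_3$ is an integer, so $m_3=1$.

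In each case, Lemma \ref{lem: basic reset} provides a tight reset.

\subsection{Case (d)}

\begin{lem}\label{lem: Mackey}
Let $c\in\CO_j$. Then $e_c\Ind_P^G1$ is a line. The space $e_c\Ind_{P'}^G1$ is a direct sum of $j$ lines, indexed by the rational roots of $c$ and permuted accordingly by the stabilizer of $c$ in $L$.
\end{lem}

\begin{proof}
Let $R$ be $P$ or $P'$. The space $e_c\Ind_R^G1$ has one line for each $N$-orbit in $G/R$ on whose stabilizers $\psi_c$ is trivial. Each orbit contains a point $l\dot wR$, with $l\in L$ and $\dot w$ a Weyl element. The roots of $\dot wR\dot w^{-1}$ are the roots in a closed half-plane. If this half-plane contains two of the collinear roots $\beta,\alpha+\beta,2\alpha+\beta,3\alpha+\beta$, then it contains the first two or the last two. Such an orbit contributes only if $c$ has a multiple root.

For $R=P$, only the opposite half-plane remains, and it gives one free $N$-orbit. For $R=P'$, two half-planes remain, and both belong to the open $P$-orbit. We may take the one for which $N\cap\dot wR\dot w^{-1}=U_\beta$. The $N$-orbits in the open $P$-orbit are indexed by $L/(L\cap\dot wR\dot w^{-1})=\mathbb P^1(k)$. The character $\psi_c$ is trivial on $lU_\beta l^{-1}$ exactly when the corresponding point is a root of $c$.
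\end{proof}

Let $\pi$ be as in (d). By \eqref{eq: degree} and Lemma \ref{lem: degenerate}, $e_c\pi\ne0$ for some separable $c$. If this space is a line, we use Lemma \ref{lem: basic reset}. Otherwise, $c\in\CO_3$ and $\pi\subset\Ind_{P'}^G1$ by Lemma \ref{lem: Mackey}. The stabilizer of $c$ contains an element $\zeta$ of order $3$ which permutes the roots cyclically. Hence $\zeta$ has distinct eigenvalues on $e_c\pi$. Let $e_\eta\in\C[\pair\zeta]$ be the idempotent of one of them. Multiplying the reset of Lemma \ref{lem: basic reset} on the left by $e_\eta$, we obtain a reset with $e=e_\eta e_c$, $\rk\pi(e)=1$ and $s_\pi=\nu_3$. It is tight for $\pi$.

\subsection{Case (e)}
By Lemma \ref{lem: basic reset}, the following lemma completes the proof of Theorem \ref{thm: reset}.

\begin{lem}
If the character $\chi$ of $\pi$ is uniform and $d_\pi=q^5+O(q^4)$, then $m_1=1$.
\end{lem}

\begin{proof}
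Let $u$ be unipotent, with conjugacy class $\CC$ of dimension $\ell$, so that $|\CC|\asymp q^\ell$. The Green functions satisfy $\sum_uQ_T(u)^2=|G||W(T)|/|T|$, where $W(T)$ is the rational Weyl group of $T$. Hence $|Q_T(u)|\ll q^{6-\ell/2}$, and by (T2) also $|\chi(u)|\ll q^{6-\ell/2}$. For the split torus, $Q_T(u)$ counts the fixed points of $u$ on $G/B$. Therefore $|\CC\cap U|=|\CC|Q_T(u)/|G/B|\ll q^{\ell/2}$.

Let $c\in\CO_1$, so that $m_1=q^{-5}\sum_{u\in N}\chi(u)\overline{\psi_c(u)}$. The identity contributes $1+O(q^{-1})$. The other unipotent classes have dimension at least $8$, except for the class of long root elements and, if $p=3$, the class of short root elements. These two have dimension $6$.

Let $b(c)$ be the contribution of the classes with $\ell\ge8$. The sum of $|\chi(u)|^2$ over their elements in $N$ is $O(q^8)$. Bessel's inequality gives $\sum_{c\in k^4}|b(c)|^2\ll q^3$. Since $b$ is constant on $\CO_1$ and $|\CO_1|\gg q^4$, we get $b(c)\ll q^{-1/2}$.

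By the Bruhat decomposition, a long root element of $U$ is $B$-conjugate to an element of a positive long root subgroup. So the long root elements of $N$ are those of $Z\setminus\{1\}$, together with the cosets of $Z$ with coordinates $\lambda(x^3,x^2y,xy^2,y^3)$, where $\lambda\in k^\times$ and $(x:y)\in\mathbb P^1(k)$. On such a coset $\psi_c$ equals $\psi(\lambda c(x,y))$. As $c$ has exactly one rational root, the sum of $\psi_c$ over all these elements is
$$(q-1)+q\bigl((q-1)-q\bigr)=-1.$$
If $p=3$, the graph automorphism gives the same description of the short root elements of $U$. In this case $U_{\alpha+\beta}U_{2\alpha+\beta}$ is normal in $P$, and its nontrivial elements are the short root elements of $N$. A separable form has $(c_1,c_2)\ne0$ when $p=3$, so the sum of $\psi_c$ over them is again $-1$.

Thus the classes of dimension $6$ contribute $O(q^3\cdot q^{-5})$. The integer $m_1$ is $1+O(q^{-1/2})$, and hence equals $1$.
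\end{proof}

\section{The character transform}\label{sec: character}

Let $\chi_\pi$ be the character of $\pi$. Define
$$\Gamma f=\sum_\pi d_\pi^{-1/2}\tr\widehat f(\pi)\,\ket\pi=|G|^{-1/2}\sum_\pi\sum_{g\in G}f(g)\chi_\pi(g)\ket\pi.$$

\begin{prop}\label{prop: character transform}
The map $\Gamma$ is efficient.
\end{prop}

\begin{proof}
By Lemma \ref{lem: class states}, the isometry $\Sigma:\ket\CC\mapsto|\CC|^{-1/2}\sum_{g\in\CC}\ket g$ from class labels to $\C[G]$ is efficient. We have $\Gamma=\Gamma_0\Sigma^*$, where
$$\Gamma_0\ket\CC=|C_G(g)|^{-1/2}\sum_\pi\chi_\pi(g)\ket\pi,\qquad g\in\CC.$$
Replace each $\chi_\pi$ by its uniform projection $\sum_T|W(T)|^{-1}\sum_\theta\pair{\chi_\pi,R_T^\theta}R_T^\theta$, where $T$ runs over the six classes of maximal tori. By (T3), this changes $\Gamma_0$ by a sparse matrix. By (T2), it then suffices to treat, for each $T$, the map
\begin{equation}\label{eq: DL}
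\ket\CC\longmapsto|C_G(g)|^{-1/2}\sum_\theta R_T^\theta(g)\ket\theta.
\end{equation}

Centralizers of semisimple elements in $\RG_2$ are connected. So the character formula \cite[Theorem 7.2.8]{Ca} reads $R_T^\theta(g)=\sum_{t\in T}K(\CC,t)\theta(t)$. Here $K(\CC,t)=Q_T^{C_G(t)}(u)$ if $tu\in\CC$ for a unipotent $u\in C_G(t)$, and $K(\CC,t)=0$ if there is no such $u$. Thus \eqref{eq: DL} is the Fourier transform on $T$ composed with the matrix
$$\bigl(|T|/|C_G(g)|\bigr)^{1/2}K(\CC,t).$$
The entries of this matrix are bounded, by the orthogonality of the Green functions of $C_G(t)$. Each row and column has boundedly many nonzero entries, whose positions are found from the labels by integer arithmetic. For all but boundedly many $t$, the group $C_G(t)$ has semisimple rank at most one, and its Green functions take the values $1$ and $1\pm q$. The remaining entries are built into the circuit. Hence the matrix is sparse.
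\end{proof}

\section{The Fourier transform}\label{sec: main}

We may assume $q\ge\delta^{-2}$, since otherwise a circuit of size $\poly(q)$ is small enough. Fix one of the resets $(e,X,(a_x))$ of Theorem \ref{thm: reset}, and let $I$ be the set of representations assigned to it. For $\pi\in I$, write
$$\pi(e)=v_\pi v_\pi^*,\qquad\pi(a_x)=v_\pi u_x^*,$$
where $v_\pi$ is a unit vector and $u_x\in H_\pi$. The map $A_\pi:H_\pi\to\C^X$, $v\mapsto(u_x^*v)_x$, has bounded norm because the reset is efficient. Also $\tr A_\pi^*A_\pi=s_\pi$. Together with \eqref{eq: tight}, this gives
\begin{equation}\label{eq: sizes}
s_\pi\asymp d_\pi\asymp|X|.
\end{equation}

\subsection{An auxiliary lemma}
For $g_1,\dots,g_\kappa\in G$, let
$$A'_\pi v=\kappa^{-1/2}\bigl(A_\pi\pi(g_i)v\bigr)_{1\le i\le\kappa}.$$
We regard $A'_\pi$ as a map to $\C^D$ by adding zero coordinates. Here $D\asymp\kappa|X|$ is a power of $2$ with $D\ge2d_\pi$ for all $\pi\in I$. Let $\mathrm{pr}_n$ be the projection onto the first $n$ coordinates.

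\begin{lem}\label{lem: compression}
There are elements $g_1,\dots,g_\kappa$ with $\kappa\ll\log q$, and a circuit $\Theta$ on $\C^D$ of size $\poly(\log q,1/\delta)$, such that for all $\pi\in I$ the map $B_\pi=\mathrm{pr}_{n_\pi}\Theta A'_\pi$ satisfies $B_\pi^*B_\pi\gg\delta^2/\log^2q$.
\end{lem}

\begin{proof}
By Schur's lemma, the average of $\pi(g)^*A_\pi^*A_\pi\pi(g)$ over $G$ is the scalar $s_\pi/d_\pi\gg1$. Choose the $g_i$ independently and uniformly. By the matrix Chernoff bound \cite[Theorem 1.1]{Tr}, we have $A_\pi'^*A'_\pi\ge s_\pi/2d_\pi$ except with probability $d_\pi e^{-c\kappa}$, for a constant $c>0$. Since $|I|\ll q^2$, we can fix $\kappa\asymp\log q$ and the $g_i$ so that this holds for all $\pi\in I$.

Write $d=d_\pi$ and $n=n_\pi$. Let $\iota_\pi:\C^d\to\C^D$ be an isometry onto the image of $A'_\pi$, and put $Y_\pi=\iota_\pi^*\Theta^*\mathrm{pr}_n\Theta\iota_\pi$. It suffices to bound $Y_\pi$ from below.

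Suppose first that $\Theta$ is Haar distributed. Then $\Theta\iota_\pi$ has the law of $M(M^*M)^{-1/2}$, where $M$ is a standard complex Gaussian $D\times d$ matrix. We use the standard bounds for the extreme singular values of Gaussian matrices (\cite[\S6.2]{AS}). Except with probability $O(de^{-c\delta^2d})$, we have $\|M\|\le3\sqrt D$, and the least singular value of the $n\times d$ matrix $\mathrm{pr}_nM$ is at least $(\sqrt n-\sqrt d)/2$. In that case $Y_\pi\gg\delta^2d/D\gg\delta^2/\log q$. Note that $\delta^2d\gg q^2$. So for a suitable integer $t\asymp\delta^{-2}\log^2q$,
$$\mathbb E\sum_{\pi\in I}\tr(1-Y_\pi)^t\le\tfrac14.$$

The sum is a combination, with bounded coefficients, of $D^{O(t)}$ monomials, each having the same degree, at most $t$, in $\Theta$ and in $\overline\Theta$. By \cite{BHH}, random circuits of size $\poly(\log D,t,\log(1/\eta))$ reproduce the Haar expectations of all such monomials within $\eta$. Taking $\eta=D^{-Ct}$ with $C$ large, we find a circuit $\Theta$ of the required size for which the sum is at most $1/2$. Then every eigenvalue $\lambda\in[0,1]$ of every $Y_\pi$ satisfies $(1-\lambda)^t\le1/2$, and hence $\lambda\ge1/(2t)$.
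\end{proof}

\subsection{Proof of Theorem \ref{main}}
The map $f\mapsto\sum_xfa_x^*\otimes\ket x$ is efficient, since it arises from the reset by complex conjugation and the permutation $g\mapsto g^{-1}$. Hence so is
$$\Phi_1:\ f\longmapsto\kappa^{-1}\sum_{i,x}\sum_{j,y}a_x\,g_i\,f\,g_j^{-1}a_y^*\otimes\ket{i,x}\ket{j,y}.$$
The map
$$\Phi_2:\ f\longmapsto|X|^{-1/2}\sum_{z\in X}a_z^*fa_z$$
is efficient as well: prepare $|X|^{-1/2}\sum_z\ket z\ket z$, and apply the adjoints of the left and the right reset.

Define $\Phi_I$ as follows. Apply $\Phi_1$, and then apply $\Gamma\Phi_2$ to the factor $\C[G]$. Keep only the labels $\pi\in I$. Finally, apply $\mathrm{pr}_{n_\pi}\Theta$ and $\mathrm{pr}_{n_\pi}\overline\Theta$ to the two index registers.

Left and right multiplications preserve each two-sided ideal of $\C[G]$, and $\Gamma$ maps the ideal of $\pi$ to the line of $\ket\pi$. So $\Phi_I$ kills the ideals with $\pi\notin I$. Let $\pi\in I$, and put $F=\widehat f(\pi)$. The map $\Phi_1$ sends $F$ to $v_\pi v_\pi^*\otimes A'_\pi FA_\pi'^*$. The map $\Phi_2$ sends $v_\pi v_\pi^*$ to $|X|^{-1/2}\sum_zu_zu_z^*$, whose trace is $s_\pi/\sqrt{|X|}$. Therefore
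\begin{equation}\label{eq: Phi}
\Phi_If=\sum_{\pi\in I}\frac{s_\pi}{\sqrt{d_\pi|X|}}\ \ket\pi\otimes B_\pi\widehat f(\pi)B_\pi^*.
\end{equation}
The scalars in \eqref{eq: Phi} are positive and $\asymp1$ by \eqref{eq: sizes}.

Let $\Phi$ be the sum of the boundedly many maps $\Phi_I$ and of the map $f\mapsto\ket1\otimes\widehat f(1)$ for the trivial representation, for which we put $B_1=1$. Up to a constant factor and an error $\varepsilon'$, the map $\Phi$ is a block of a circuit of size $\poly(\log q,1/\delta,\log(1/\varepsilon'))$. By \eqref{eq: Phi} and Lemma \ref{lem: compression}, all singular values of $\Phi$ are $\gg\delta^2/\log^2q$. Put
$$J_\pi=B_\pi(B_\pi^*B_\pi)^{-1/2}.$$
Then the isometry in the polar decomposition of $\Phi$ is exactly $\CF$. By (E4), this completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}
For (1), take $\delta=1$, apply $\CF$, copy the label, and apply $\CF^*$.

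For (2), apply $\CF\Gamma^*$ to the label. This prepares, in two new registers, the maximally entangled state $d_\pi^{-1/2}J_\pi J_\pi^*$. Swap the first of them with the input $J_\pi v$. Apply $\CF^*$, left multiplication by $g$, and $\CF$; the effect is $J_\pi\pi(g)J_\pi^*$ on that register. Then swap back and undo the preparation.

For (3), the subspace $H'_\pi=J_\pi^{-1}(\C^{d_\pi})$ has dimension at least $(1-\delta)d_\pi$. Extend $J_\pi|_{H'_\pi}$ to a unitary map $H_\pi\to\C^{d_\pi}$, which amounts to a choice of orthonormal basis. The Fourier transform in these bases agrees with $\CF$ on all $f$ such that $\widehat f(\pi)\in H'_\pi\otimes\overline{H'_\pi}$ for every $\pi$. These $f$ form a subspace of dimension at least $(1-\delta)^2|G|$. \qed

\appendix

\section{Superpositions over conjugacy classes}\label{app}

\begin{lem}\label{lem: class states}
The isometry $\Sigma:\ket\CC\mapsto|\CC|^{-1/2}\sum_{g\in\CC}\ket g$ is efficient.
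\end{lem}

\begin{proof}
We first compute the label of a given $g\in G$. By a theorem of Kiefe (\cite{Kie}; see also \cite{CDM}), in all large finite fields a fixed first-order formula is equivalent to a Boolean combination of conditions $\exists t\,F(x,t)=0$, where $F\in\mathbb Z[x,t]$ and $t$ is one variable. Hence conjugacy in $G$ can be tested in polynomial time. The discrete logarithms of the eigenvalues of $g$ in $\F_{q^6}$ leave boundedly many candidates for the label, and we test their representatives.

Next, let a label $\CC$ be given. Let $\mathbf C$ be the class over $\bar k$ containing $\CC$, and let $\ell$ be its dimension. For a set $\Lambda$ of $\ell$ matrix coordinates and for $y\in k^\ell$, let $\mathbf C_{\Lambda,y}$ be the set of points of $\mathbf C$ at which these coordinates equal $y$. We use quantifier elimination for algebraically closed fields, which is uniform in the characteristic. With boundedly many field operations, it decides whether $\mathbf C_{\Lambda,y}$ is finite. If so, it produces nonzero polynomials of bounded degree satisfied by the coordinates of its points. By root finding and conjugacy tests, we can then list $\mathbf C_{\Lambda,y}\cap\CC$. By (E1) and (E2), the map
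$$\ket\CC\longmapsto\ket\CC\otimes q^{-\ell/2}\sum_\Lambda\ \sum_{y:\ \mathbf C_{\Lambda,y}\ \text{finite}}\ \sum_{g\in\mathbf C_{\Lambda,y}\cap\CC}\ket g$$
is efficient.

The variety $\mathbf C$ is irreducible, so for some $\Lambda$ the coordinate projection is generically finite. Its infinite fibers lie in a constructible set of bounded complexity and of dimension less than $\ell$. This set has $O(q^{\ell-1})$ rational points, while $|\CC|\asymp q^\ell$. Averaging the second register over conjugation by $G$ therefore gives $\lambda_\CC\ket\CC\otimes\Sigma\ket\CC$ with $\lambda_\CC\asymp1$. We remove the factor $\lambda_\CC$ by (E4), and erase the label by computing it from $g$.
\end{proof}

\end{document}
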